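\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Totally reflexive modules from curves]{Totally reflexive modules from smooth projective curves via the quadric cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Takahashi and Watanabe which attaches to each smooth projective curve of genus at least two a nonfree totally reflexive module over a non-Gorenstein normal domain. The proof shows that this domain is free over the coordinate ring of a quadric cone.
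\end{abstract}
\maketitle

\section{Introduction}

Totally reflexive modules go back to the work of Auslander and Bridger \cite{AB} in the 1960s. They are to G-dimension what finitely generated projective modules are to projective dimension; an account of the theory is given in \cite{Christensen}.

A singular Gorenstein local ring always has nonfree totally reflexive modules, namely the high syzygies of its residue field. Outside the Gorenstein case such modules need not exist. There are none over Golod rings other than hypersurfaces, by Avramov and Martsinkovsky \cite[Examples 3.5]{AM}, and Yoshino \cite[Theorem 3.1]{Yoshino} showed that their existence severely restricts a local ring whose maximal ideal has cube zero. In the positive direction, Takahashi and Watanabe \cite[Theorem 1.1]{TW} found that every smooth projective curve of genus at least two gives an example over a non-Gorenstein normal domain.

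Their proof, the only one known to us, has three stages. A suitable divisor is found by a dimension count in the Picard variety. Generation of the ring and total reflexivity of the module are then deduced from long exact cohomology sequences. Finally, the type of the ring is found by determining the generators of the canonical module, through further exact sequences and a diagram chase. A shorter alternative to this last stage \cite[Remark 2.3(2)]{TW} rests on Yoshino's theorem.

Our aim is to prove their result by a simpler method, in which the Riemann--Roch formula is the only theorem needed about curves. We build the divisor one point at a time, avoiding finitely many points at each step. A single Hilbert series computation then gives a basis of its section ring over a polynomial ring in two variables. The generators of the ring, its type and the resolution of the module are all obtained from this basis. No Picard variety, cohomology sequence or canonical module of the ring appears, and Yoshino's theorem is not used.

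Several ingredients are classical, and we reprove them without claiming them. The stepwise construction of a nonspecial divisor of degree $g$ is in \cite[Proposition 1.6.12]{Stichtenoth}; we carry it one step further to obtain assertion (1) below, itself a well-known fact. Lemma \ref{free}(1) is the base-point-free pencil trick \cite[Chapter III, \S3]{ACGH}, which in sheaf form also underlies the periodic complex of \cite{TW}. Lemma \ref{free}(2) is an algebraic form of the standard computation of the scrollar invariants of a pencil; cf.\ \cite[\S2]{Schreyer}. The simplification comes from observing that the basis in that lemma lies in even degrees, and so remains a basis after passing to the second Veronese subrings.

Here is the statement to be proved.

\begin{thm}[Takahashi--Watanabe]\label{main}
Let $k$ be an algebraically closed field, and let $C$ be a smooth projective curve over $k$, of genus $g$.
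\begin{enumerate}
\item[{\rm (1)}]
The curve $C$ carries a divisor $D$ of degree $g+1$ for which $\OO_C(D)$ is globally generated, $\dim_k H^0(C,\OO_C(D))=2$ and $H^1(C,\OO_C(D))=0$.
\item[{\rm (2)}]
Given any such $D$, put
$$
R=\bigoplus_{n\ge0}H^0(C,\OO_C(2nD)),\qquad M=\bigoplus_{n\ge0}H^0(C,\OO_C((2n+1)D)).
$$
The $k$-algebra $R$ is a standard graded Cohen--Macaulay normal domain of dimension $2$. Its type is $g$ if $g\ge1$, and $1$ if $g=0$. The graded $R$-module $M$ is finitely generated, of rank $1$, totally reflexive and not free. Its minimal graded free resolution is
$$
\cdots\xrightarrow{A}R(-2)^{\oplus2}\xrightarrow{A}R(-1)^{\oplus2}\xrightarrow{A}R^{\oplus2}\to M\to0
$$
for a $2\times2$ matrix $A$ with entries in $R_1$.
\end{enumerate}
\end{thm}

In particular, $R$ fails to be Gorenstein exactly when $g\ge2$. We have made two small corrections to the statement in the arXiv version of \cite{TW}: the case $g=0$ is separated, since the type is always positive, and the free module mapping onto $M$ is $R^{\oplus2}$ rather than $R$.

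Section 2 contains the necessary definitions and the proof, which is valid in every characteristic.

\section{Proof of the theorem}

We first fix the terminology.

\begin{defn}
Write $(-)^*=\Hom_R(-,R)$, where $R$ is a commutative noetherian ring. A finitely generated $R$-module $M$ is called {\it totally reflexive} when the biduality map $M\to M^{**}$ is bijective and $\Ext^i_R(M,R)=0=\Ext^i_R(M^*,R)$ for all $i>0$.
\end{defn}

We use the usual criterion \cite[\S4.1]{Christensen}: if a doubly infinite complex of finitely generated free modules and its dual are both exact, then the cokernel of each differential is totally reflexive. The {\it type} of a standard graded Cohen--Macaulay $k$-algebra is the $k$-dimension of the socle of its quotient by any homogeneous system of parameters \cite[Lemma 1.2.19]{BH}.

From now on $k$, $C$ and $g$ are as in the theorem, $K$ is a canonical divisor, and points of $C$ are closed points. For a divisor $E$ we write $H^i(E)=H^i(C,\OO_C(E))$ and $h^i(E)=\dim_kH^i(E)$. The Riemann--Roch formula, with duality, reads
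$$
h^0(E)-h^1(E)=\deg E+1-g,\qquad h^1(E)=h^0(K-E);
$$
see \cite[Chapter IV, \S1]{Hartshorne}. By the second equality, adding an effective divisor to $E$ cannot increase $h^1(E)$.

We begin with the construction of the divisor.

\begin{proof}[Proof of Theorem \ref{main}(1)]
For every divisor $F$ we have
\begin{equation}\label{drop}
h^1(F+Q)=\max\{h^1(F)-1,\,0\}\quad\text{for all but finitely many points }Q.
\end{equation}
Indeed, $H^0(K-F-Q)$ consists of the sections of $\OO_C(K-F)$ vanishing at $Q$, and a nonzero section has only finitely many zeros.

Since $h^1(0)=g$ and $C$ has infinitely many points, $g$ applications of \eqref{drop} give an effective divisor $E$ of degree $g$ with $h^1(E)=0$, and hence $h^0(E)=1$. For each $P\in\Supp E$ the divisor $E-P$ has degree $g-1$, so $h^1(E-P)=h^0(E-P)\le1$. Applying \eqref{drop} to these finitely many divisors, we find a point $Q$ such that $h^1(E-P+Q)=0$ for all $P\in\Supp E$.

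Put $D=E+Q$. Then $h^1(D)\le h^1(E)=0$, so $h^0(D)=2$. Moreover $h^1(D-P)=0$ for every $P\in\Supp D$: for $P\in\Supp E$ this is the choice of $Q$, and for $P=Q$ it is the choice of $E$. Thus $h^0(D-P)=1<h^0(D)$, and $\OO_C(D)$ has no base point in $\Supp D$. It has none elsewhere, because $D$ is effective.
\end{proof}

For the second assertion, let $D$ be any divisor with the properties in (1), and consider the graded domain
$$
S=\bigoplus_{n\ge0}H^0(nD).
$$
Its even part is $R$ and its odd part is $M$, with $R_n=S_{2n}$ and $M_n=S_{2n+1}$. Choose a $k$-basis $\alpha,\beta$ of $S_1$. These two sections of $\OO_C(D)$ have no common zero.

\begin{lem}\label{free}
\begin{enumerate}
\item[{\rm (1)}]
If $u,v\in S$ and $\alpha u+\beta v=0$, then $(u,v)=(\beta w,-\alpha w)$ for some $w\in S$.
\item[{\rm (2)}]
The subring $k[\alpha,\beta]$ is a polynomial ring, over which $S$ is free with a basis $1,z_1,\dots,z_g$, where all the $z_i$ lie in $S_2$.
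\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $u,v\in S_n$. The rational section $w=u/\beta=-v/\alpha$ of $\OO_C((n-1)D)$ is regular wherever $\alpha$ or $\beta$ does not vanish, that is, everywhere. Hence $w\in S$. (If $n=0$, then $w\in H^0(-D)=0$.)

(2) As $D$ is linearly equivalent to an effective divisor, $h^1(nD)\le h^1(D)=0$ for $n\ge1$. For these $n$, Riemann--Roch gives $\dim_kS_n=(n+1)+g(n-1)$. Since $S_0=k$, the Hilbert series of $S$ is
$$
\frac{1+gt^2}{(1-t)^2}.
$$
The sequence $\alpha,\beta$ is regular on the domain $S$ by (1), so $S/(\alpha,\beta)$ has Hilbert series $1+gt^2$. Lift a homogeneous basis of this quotient to elements $1,z_1,\dots,z_g$ with $z_i\in S_2$. By induction on the degree, they generate $S$ as a $k[\alpha,\beta]$-module. Letting indeterminates $X,Y$ act as $\alpha,\beta$, we obtain a graded surjection
$$
k[X,Y]\oplus k[X,Y](-2)^{\oplus g}\to S.
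$$
The two sides have the same Hilbert series, so it is bijective.
\end{proof}

With this basis in hand, the rest is direct calculation.

\begin{proof}[Proof of Theorem \ref{main}(2)]
The even part of $k[\alpha,\beta]$ is $B=k[\alpha^2,\alpha\beta,\beta^2]$, and its odd part is $N=B\alpha+B\beta$. The basis in Lemma \ref{free}(2) lies in even degrees, so separating $S$ by parity gives
\begin{equation}\label{parity}
R=B\oplus Bz_1\oplus\cdots\oplus Bz_g,\qquad M=N\oplus Nz_1\oplus\cdots\oplus Nz_g.
\end{equation}
Hence $M=R\alpha+R\beta$, and the $k$-algebra $R$ is generated by the elements $\alpha^2$, $\alpha\beta$, $\beta^2$, $z_1,\dots,z_g$ of $R_1$. So $R$ is standard graded.

Put $y=\alpha\beta$. The ring $B$ has basis $1,y$ over the polynomial ring $k[\alpha^2,\beta^2]$, so $R$ is free over $k[\alpha^2,\beta^2]$ with basis
\begin{equation}\label{basis}
1\in R_0,\qquad y,z_1,\dots,z_g\in R_1,\qquad yz_1,\dots,yz_g\in R_2.
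\end{equation}
Therefore $R$ is Cohen--Macaulay of dimension $2$, and \eqref{basis} is a $k$-basis of $\overline R=R/(\alpha^2,\beta^2)$. In $\overline R$ we have $y^2=\alpha^2\beta^2=0$. If $g=0$, the socle of $\overline R$ is $ky$, and $R$ has type $1$. Let $g\ge1$. The socle is a proper graded ideal containing $\overline R_2$. If it contains $ay+\sum_ib_iz_i$ with $a,b_i\in k$, then multiplication by $y$ shows that every $b_i$ is zero, and multiplication by $z_1$ then shows that $a=0$. So the socle equals $\overline R_2$, and $R$ has type $g$.

Normality holds for the usual reason. Identify $R$ with $\bigoplus_nH^0(2nD)x^n\subseteq k(C)[x]$, where $x$ is an indeterminate, and let $f_P$ be a local equation of $D$ at $P$. Then
$$
R=\bigcap_{P\in C}\OO_{C,P}[f_P^{-2}x].
$$
Each ring on the right is a polynomial ring over a discrete valuation ring, and so is integrally closed in its fraction field $k(C)(x)$. Hence $R$ is normal.

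We turn to $M$. Consider the surjection $\varepsilon=(\alpha\ \ \beta):R^{\oplus2}\to M$ and the matrix
$$
A=\begin{pmatrix}\beta\\-\alpha\end{pmatrix}\begin{pmatrix}\alpha&\beta\end{pmatrix}
=\begin{pmatrix}\alpha\beta&\beta^2\\-\alpha^2&-\alpha\beta\end{pmatrix},
$$
viewed as an endomorphism of $R^{\oplus2}$. Then
$$
\Ker A=\Ker\varepsilon=\begin{pmatrix}\beta\\-\alpha\end{pmatrix}M=\Img A.
$$
The first equality holds because $S$ is a domain, the second by Lemma \ref{free}(1) and parity, and the third because $\varepsilon$ is surjective. Thus $M\cong\Coker A$, and the complex
\begin{equation}\label{complex}
\cdots\xrightarrow{A}R(-1)^{\oplus2}\xrightarrow{A}R^{\oplus2}\xrightarrow{A}R(1)^{\oplus2}\xrightarrow{A}\cdots
\end{equation}
is exact. This is true for every basis of $S_1$, and replacing $\alpha,\beta$ by $\beta,-\alpha$ replaces $A$ by the negative of its transpose. So the dual of \eqref{complex} is exact as well, and $M$ is totally reflexive.

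The entries of $A$ lie in $R_1$, so the left half of \eqref{complex} is the minimal graded free resolution of $M$. It is infinite, so $M$ is not free. Finally, $M$ is isomorphic to the nonzero ideal $\alpha M$ of the domain $R$, and therefore has rank $1$.
\end{proof}

\begin{rem}
(1) Counting the elements of \eqref{basis} by degree gives the Hilbert series of $R$, found in \cite[Remark 2.3(1)]{TW}, in the factored form
$$
\frac{(1+t)(1+gt)}{(1-t)^2}.
$$

(2) The decomposition \eqref{parity} explains where the module comes from. The ring $B\cong k[U,V,W]/(UW-V^2)$ is the Gorenstein coordinate ring of a quadric cone, and $(B,N)$ is the pair which the theorem produces in genus zero. By \eqref{parity}, the extension $B\subseteq R$ is finite and free, and
$$
M\cong R\otimes_BN,\qquad R/B_+R\cong k[Z_1,\dots,Z_g]/(Z_1,\dots,Z_g)^2.
$$
Thus all the examples of \cite{TW} arise from a single one by flat base change. They are therefore instances of the known construction of totally reflexive modules by base change from a Gorenstein ring along a map of finite flat dimension; see, for example, \cite[Section 2]{Beck}.
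\end{rem}

\end{document}
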